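\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\Rh}{\widehat R}

\title{Sharp Asymptotics for the Multicolour Size Ramsey Number of a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an asymptotic formula for the $r$-colour size Ramsey number of the path $P_k$ as the number of colours grows. In particular, if $r\to\infty$ and $k/\log r\to\infty$, then
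\[ \Rh_r(P_k)=(\ee+o(1))\,(r^2\log r)\,k. \]
We also find the leading constant for shorter paths, provided $k$ is even or tends to infinity, and we show that $\Rh_r(P_k)=\Theta(r^2k\min\{k,\log r\})$ for all $r\ge2$ and $k\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

For graphs $G$ and $H$, the notation $G\to_r H$ means that however the edges of $G$ are coloured with $r$ colours, some colour class contains a copy of $H$. The \emph{$r$-colour size Ramsey number} of $H$ is
\[ \Rh_r(H)=\min\{e(G):G\to_r H\}. \]
We study this quantity for the path $P_k$ on $k$ vertices. Logarithms are natural, and $\ee=2.718\ldots$ is their base.

Size Ramsey numbers go back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS78}. Beck~\cite{B83} proved that $\Rh_r(P_k)$ is linear in $k$ for fixed $r$, and later work has addressed its growth with $r$. For long paths, Dudek and Pra\l at~\cite{DP17} gave a lower bound of order $r^2k$ and Krivelevich~\cite{K19} gave an upper bound of order $(r^2\log r)k$. Beke, Li and Sahasrabudhe~\cite{BLS} then showed that the latter is the true order whenever $k\ge200\log r$, and Wang and Wang~\cite{WW} have since extended this to even cycles. For $k$ large in terms of $r$, the known bounds read
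\[ c\,(r^2\log r)\,k\le \Rh_r(P_k)\le 600\,(r^2\log r)\,k, \]
where $c>0$ is a small constant coming from~\cite{BLS} and the upper bound is from~\cite{DP18}. We improve both sides, so that they meet.

\begin{theorem}\label{thm:long}
If $r\to\infty$ and $k/\log r\to\infty$, then
\[ \Rh_r(P_k)=(\ee+o(1))\,(r^2\log r)\,k. \]
\end{theorem}

This is a special case of a formula which assumes no relation between $k$ and $r$. For $0\le x\le1\le y$ and $z>0$, define
\[ I(x,y)=\int_0^x\log\frac{y-u}{1-u}\,du
\qquad\text{and}\qquad
\Phi(z)=\min\Big\{1,\ \inf\{xy: I(x,y)\ge z\}\Big\}. \]

\begin{theorem}\label{thm:main}
Let $r\to\infty$, and let $k=k(r)\ge4$ either be even or tend to infinity. Then
\[ \Rh_r(P_k)=(1+o(1))\,\frac{r^2(k-2)^2}{2}\;\Phi\Big(\frac{2\log r}{k-2}\Big). \]
\end{theorem}

The factor $r^2(k-2)^2/2$ is the upper bound given by a complete host graph. We will see that $\Phi(z)=1$ exactly when $z\ge z_*$, where
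\[ z_*=\sup_{0<x\le1}I(x,1/x)\approx0.432. \]
So there is a transition at $k=(2/z_*)\log r\approx4.63\log r$. Below it, complete graphs are asymptotically optimal hosts. Above it, random graphs do better and are themselves asymptotically optimal.

For fixed odd $k$ our two bounds differ by a factor of $\big(\frac{k-2}{k-3}\big)^2+o(1)$, and we do not determine the constant. They still give the order of magnitude, so the theorem of~\cite{BLS} extends to every path that is not a star.

\begin{corollary}\label{cor:order}
For all $r\ge2$ and $k\ge4$ we have $\Rh_r(P_k)=\Theta\big(r^2k\min\{k,\log r\}\big)$, with absolute implied constants.
\end{corollary}

Our lower bound builds on two ideas of~\cite{BLS}: one uses colour classes whose components have small vertex covers, and one gains a logarithm by letting each vertex choose among many random covers. There the colour classes are extracted one at a time. Here each vertex chooses for all colours together, by matching pieces of its neighbourhood to colours. This step is in the spirit of the star arboricity theorem of Alon, McDiarmid and Reed~\cite{AMR92}, from which the case $k=4$ of Theorem~\ref{thm:main} can also be derived. Our upper bound comes from a container lemma for $P_k$-free graphs, in which the containers have essentially the extremal number of edges.

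\section{Proof overview}\label{sec:overview}

We first explain informally, for $k$ much larger than $\log r$, why the same constant appears in both bounds. We then collect the facts used in the proofs.

\subsection{Where the constant comes from}

A $P_k$-free graph on $n$ vertices has at most $kn/2$ edges. We will show that all such graphs fit inside a list of roughly $(n/k)^n$ \emph{containers}, each of which still has only about $kn/2$ edges.

Take $n=yrk$ for a constant $y>1$, and let $G$ be a random graph with $n$ vertices and $m$ edges. If $G\not\to_rP_k$, then $G$ lies in a union of $r$ containers. There are roughly $r^{rn}$ such unions, and each covers at most about a $1/y$ fraction of all pairs. A union bound therefore succeeds once $y^m>r^{rn}$, that is, once
\[ m>\frac{y}{\log y}\,(r^2\log r)\,k. \]
The best choice is $y=\ee$.

\subsection{Toy example}

Now suppose that $G$ has $\ee rk$ vertices, all of degree $2(1-\delta)r\log r$, so that it has slightly fewer edges than the host above. Cut the vertex set into $2r$ \emph{windows} of size $\ee k/2$, and pretend that each vertex has $(1-\delta)\log r$ neighbours in each window. Using a nearly regular tournament on the windows, make each vertex responsible for its edges to about $r$ of them.

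For each colour and each window, sample a subset of the window of size just under $k/2$. It contains all the neighbours of a given vertex $v$ in that window with probability about $\ee^{-(1-\delta)\log r}=r^{-1+\delta}$. So $v$ has about $r^\delta$ suitable colours for each window, and we can hope to pick a different colour for each. In any one colour, $v$ then sends edges into a single sampled set.

This does not yet rule out long paths, since $v$ may itself lie in a sampled set of that colour. To fix this we group the vertices into \emph{blocks} of size about $k\log^2r$, and sample just one set for each block and colour. This costs a polylogarithmic factor, which $r^\delta$ absorbs. Now $v$ lies in a sampled set for only $o(r)$ colours, and it simply avoids them.

A general graph needs two more ideas. First, neighbourhoods may be unevenly spread, so we use windows of all lengths and let each vertex cut up its own neighbourhood. Second, degrees may vary, so we bias the tournament: between blocks of degrees $\Delta$ and $\Delta'$, the first is made responsible with probability $\Delta'/(\Delta+\Delta')$. In both cases the Cauchy--Schwarz inequality shows that we do no worse than in the toy example.

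\subsection{Some basic facts}

The next two facts are proved in Appendix~\ref{app}.

\begin{fact}\label{fact:Phi}
The function $\Phi$ is non-decreasing, $z_*$ is finite, and for all $z>0$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi(\lambda z)\le\lambda\Phi(z)$ for every $\lambda\ge1$;
\item $\ee z/(1+\ee z)\le\Phi(z)\le\min\{1,\ee z\}$;
\item $\Phi(z)=1$ if and only if $z\ge z_*$;
\item if $I(x,y)\ge z$ and $xy\le2\Phi(z)$, then $y\le25$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:product}
For real numbers $B,y\ge1$ and an integer $1\le s\le B$, we have
\[ \exp\Big(-B\,I\Big(\frac sB,y\Big)\Big)\le\prod_{i=0}^{s-1}\frac{B-i}{yB-i}\le\exp\Big(-B\,I\Big(\frac{s-1}B,y\Big)\Big). \]
\end{fact}

We use two classical results. The Erd\H{o}s--Gallai theorem~\cite{EG59} states that, for $k\ge2$, a $P_k$-free graph on $n$ vertices has at most $(k-2)n/2$ edges. Hoeffding's inequality~\cite{H63} states that if $X$ is a sum of at most $n$ independent random variables with values in $[0,c]$, then $\PP(X\ge\EE X+t)\le\exp(-2t^2/(nc^2))$ for all $t\ge0$.

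We also use depth first search. Recall that it divides the vertices of a graph into a set of \emph{unvisited} vertices, a \emph{stack}, and a set of \emph{finished} vertices. Each step either moves an unvisited vertex onto the stack (it is \emph{discovered}) or moves the top vertex of the stack to the finished set. At all times the stack forms a path, and no edge joins a finished vertex to an unvisited one.

\section{The key lemmas}\label{sec:key}

We prove one lemma for each bound in Theorem~\ref{thm:main}.

\subsection{Splitting a neighbourhood}\label{sec:split}

Fix $0<\delta\le1/20$, let $r$ be sufficiently large in terms of $\delta$ alone, and let $a\ge1$ be any integer. Set
\begin{equation}\label{eq:param}
z=\frac{\log r}{a},\qquad K=a^2\Phi(z),\qquad h=\lceil\log^2r\rceil,\qquad b=ah.
\end{equation}
By Fact~\ref{fact:Phi}(ii), we have $K\le a^2$ and $K\le\ee a\log r$.

We define a random set $A\subset[b]$. Choose $u\in[b]$ and $w\in[2b]$ uniformly and independently. Let the \emph{window} $J\subset[b]$ be the set $\{u+1,\dots,u+w\}$ reduced modulo $b$, and let $A$ be a uniformly random subset of $J$ of size $\min\{a,|J|\}$. The distribution of $A$ is invariant under cyclic shifts, so
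\begin{equation}\label{eq:marginal}
\PP(v\in A)\le a/b=1/h\qquad\text{for every }v\in[b].
\end{equation}
Call a set $S\subset[b]$ \emph{light} if $\PP(S\subset A)\ge r^{-1+\delta}$.

\begin{lemma}[Splitting lemma]\label{lem:split}
Every set $D\subset[b]$ has a partition into at most
\[ \min\Big\{2h,\ 1+(1+4\delta)\sqrt{|D|b/K}\Big\} \]
light sets.
\end{lemma}

We begin with three sufficient conditions for being light.

\begin{lemma}\label{lem:light}
Let $S$ be a set of size $s\ge1$ which lies in an interval of $[b]$ with $\ell$ elements. Then $S$ is light in each of the following cases:
\[ \textup{(a)}\ \ s\le\min\{a,\lceil1/\delta\rceil\};\qquad
\textup{(b)}\ \ \ell\le(1-\delta)a;\qquad
\textup{(c)}\ \ s\ell\le(1-3\delta)K. \]
\end{lemma}

\begin{proof}
We have $J=[b]$ with probability at least $1/2$. So in case (a),
\[ \PP(S\subset A)\ge\frac12\binom as\Big/\binom bs\ge\frac12(\ee h)^{-s}\ge r^{-1+\delta}. \]

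For the other cases, let $\cE$ be the event that $J$ contains the given interval and $w\le\ell+\delta a$. For each integer $0\le j\le\delta a$, if $w=\ell+j$ then $\cE$ holds for at least $j+1$ values of $u$. Hence
\[ \PP(\cE)\ge\frac{(\lfloor\delta a\rfloor+1)^2/2}{2b^2}\ge\frac{\delta^2}{4h^2}\ge r^{-\delta}. \]
In case (b), the event $\cE$ implies $A=J\supset S$, and we are done.

In case (c) we may thus assume that $\ell>(1-\delta)a$. Put $x=s/a$ and $y=\ell/((1-\delta)a)>1$. By Fact~\ref{fact:Phi}(i),
\[ xy\le\frac{1-3\delta}{1-\delta}\,\Phi(z)<(1-2\delta)\Phi(z)\le\Phi\big((1-2\delta)z\big). \]
It follows that $x<1$ and, by the definition of $\Phi$, that $I(x,y)<(1-2\delta)z$. Now condition on any $u,w$ for which $\cE$ holds, so that $|J|\le\ell+\delta a\le ya$. If $|J|\le a$ then $S\subset A$. Otherwise, by Fact~\ref{fact:product}, we have $S\subset A$ with probability
\[ \prod_{i=0}^{s-1}\frac{a-i}{|J|-i}\ge\prod_{i=0}^{s-1}\frac{a-i}{ya-i}\ge\exp\big(-aI(x,y)\big)\ge r^{-1+2\delta}. \]
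Multiplying by $\PP(\cE)$ shows that $S$ is light.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Suppose first that $a\le1/\delta$. By (a), all sets of size at most $a$ are light, so $\lceil|D|/a\rceil$ sets suffice. This number is at most $h$. It is also at most $1+\sqrt{|D|b/K}$, since $|D|\le b$ and $K\le a^2$.

Now let $a>1/\delta$ and $D\ne\emptyset$. List $D$ in increasing order, and repeatedly remove the longest light initial segment of what remains. Singletons are light, so this gives a partition $D=S_1\cup\dots\cup S_t$. For $i<t$, put
\[ s_i=|S_i|\qquad\text{and}\qquad\ell_i=\min S_{i+1}-\min S_i, \]
and note that $\sum_{i<t}s_i\le|D|$ and $\sum_{i<t}\ell_i\le b$.

The set $S_i\cup\{\min S_{i+1}\}$ is not light, and it lies in an interval with $\ell_i+1$ elements. So it fails all three conditions of Lemma~\ref{lem:light}. From (b) we get $\ell_i>(1-\delta)a-1>a/2$, and hence $t\le2h$. From (a) we get $\ell_i\ge s_i\ge1/\delta$, and then (c) gives
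\[ (1+\delta)^2s_i\ell_i\ge(s_i+1)(\ell_i+1)>(1-3\delta)K. \]
By the Cauchy--Schwarz inequality,
\[ (t-1)\frac{\sqrt{(1-3\delta)K}}{1+\delta}\le\sum_{i<t}\sqrt{s_i\ell_i}\le\sqrt{|D|b}. \]
The lemma follows, as $(1+\delta)/\sqrt{1-3\delta}\le1+4\delta$ for $\delta\le1/20$.
\end{proof}

\subsection{Containers for $P_k$-free graphs}

\begin{lemma}[Container lemma]\label{lem:containers}
For every $\delta\in(0,1)$ there is a constant $C_0$ with the following property. If $k\ge C_0$ and $n\ge C_0k$, then there is a family $\cC$ of graphs on $[n]$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $P_k$-free graph on $[n]$ is a subgraph of some $C\in\cC$;
\item $e(C)\le(1+\delta)kn/2$ for every $C\in\cC$;
\item $\log|\cC|\le(1+\delta)\,n\log(n/k)$.
\end{enumerate}
\end{lemma}

The proof has two steps. We first treat graphs on $O(k)$ vertices. For this we refine partitions as in the proof of Szemer\'edi's regularity lemma~\cite{S78}, and lift paths from a reduced graph as in the method of \L uczak~\cite{L99}. We keep track only of empty pairs of sets, and as a result no edge of the graph has to be discarded. We then cover a general $P_k$-free graph by pieces with $O(k)$ vertices. Depth first search has been used in a similar way before, with a constant factor loss; see~\cite{BDL,DP18}.

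Two disjoint vertex sets $X,Y$ in a graph $H$ are \emph{$g$-joined} if $H$ has an edge between every $g$-subset of $X$ and every $g$-subset of $Y$. The following lemma uses a standard argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS12}.

\begin{lemma}\label{lem:lift}
Let $X_1,\dots,X_{2j}$ be disjoint sets of size $w\ge4g$ in a graph $H$, and suppose that $X_i,X_{i+1}$ are $g$-joined for each $i<2j$. Then $H$ has a path with at least $j(2w-8g)$ vertices.
\end{lemma}

\begin{proof}
Let $X=X_{2i-1}$ and $Y=X_{2i}$. Run depth first search on the bipartite graph $H[X,Y]$ until the finished set $F$ and the unvisited set $U$ have equal size. The stack is then a path with an even number of vertices, so it meets $X$ and $Y$ equally. Hence $|F\cap X|=|U\cap Y|$ and $|F\cap Y|=|U\cap X|$. There is no edge of $H[X,Y]$ between $F$ and $U$, so both numbers are less than $g$. The stack is therefore a path $Q_i$ in $H[X,Y]$ with more than $2w-4g\ge4g$ vertices.

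For $i<j$, the last $2g$ vertices of $Q_i$ include $g$ vertices of $X_{2i}$, and the first $2g$ vertices of $Q_{i+1}$ include $g$ vertices of $X_{2i+1}$. So some edge joins these two segments. Linking $Q_1,\dots,Q_j$ along these edges loses at most $4g$ vertices from each.
\end{proof}

Given a graph $H$ and a partition $\cP$ of $V(H)$, let $C_H(\cP)$ be the following graph on $V(H)$. Two distinct vertices lying in parts $X$ and $Y$ (possibly $X=Y$) are adjacent if $H$ has an edge with one end in $X$ and the other in $Y$. Note that $H\subset C_H(\cP)$, and that refining $\cP$ can only remove edges from $C_H(\cP)$.

\begin{lemma}\label{lem:small}
For every $\eta\in(0,1)$ there are $M$ and $N_0$ with the following property. If $k\ge2$ and $H$ is a $P_k$-free graph on $N\ge N_0$ vertices, then $V(H)$ has a partition $\cP$ into at most $M$ parts with
\[ e\big(C_H(\cP)\big)\le kN/2+\eta N^2. \]
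\end{lemma}

\begin{proof}
We may assume that $k\le N$. Put $\gamma=\eta/16$. Suppose that $\cP$ has $p$ parts, that $N\ge2p/\gamma^2$, and that $\cP$ violates the required inequality. We will find a refinement $\cP'$ with at most $p\,2^{4p^2/\gamma^2}$ parts such that
\begin{equation}\label{eq:decrement}
e\big(C_H(\cP')\big)\le e\big(C_H(\cP)\big)-\gamma^3N^2.
\end{equation}
This proves the lemma. Indeed, starting from the trivial partition, such a step can be made at most $\gamma^{-3}$ times. So the number of parts stays below some $M=M(\gamma)$, and we may take $N_0=2M/\gamma^2$.

Let $w=\lfloor\gamma N/p\rfloor\ge1/\gamma$ and $g=\lceil\gamma w\rceil\le2\gamma w$. Cut each part of $\cP$ into \emph{clusters} of size $w$ and fewer than $w$ leftover vertices. The number $t$ of clusters satisfies $t\le N/w\le2p/\gamma$. Let $R$ be the graph on the clusters whose edges are the $g$-joined pairs. By Lemma~\ref{lem:lift}, the graph $R$ contains no $P_{2j}$, where
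\[ j=\Big\lceil\frac{k}{2w(1-8\gamma)}\Big\rceil. \]
So $e(R)\le(j-1)t$ by the Erd\H{o}s--Gallai theorem, and the number of vertex pairs lying between $g$-joined clusters is at most
\[ (j-1)tw^2\le\frac{kN}{2(1-8\gamma)}\le\frac{kN}2+8\gamma N^2. \]
At most $\gamma N^2$ vertex pairs contain a leftover vertex, and at most $\gamma N^2$ lie inside a cluster. Hence at least $\gamma N^2$ edges of $C_H(\cP)$ lie between distinct clusters that are not $g$-joined.

Between any two clusters, $C_H(\cP)$ is either complete or empty. So there are at least $\gamma N^2/w^2$ pairs of clusters $\{X,Y\}$ which are complete in $C_H(\cP)$ but not $g$-joined. For each of them, choose $g$-sets $X'\subset X$ and $Y'\subset Y$ with no edge of $H$ between them. Let $\cP'$ be obtained by splitting the parts of $\cP$ along all of the at most $t^2$ chosen sets. Each chosen set is a union of parts of $\cP'$, so $C_H(\cP')$ has no edge between $X'$ and $Y'$ for any chosen pair. We have thus removed at least $g^2\gamma N^2/w^2\ge\gamma^3N^2$ edges, which gives~\eqref{eq:decrement}.
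\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
Put $L=\lceil8/\delta\rceil$ and $\eta=\delta/(8(L+1))$, and take $M,N_0$ from Lemma~\ref{lem:small}. Let $N=(L+1)k$ and $s=\lceil n/(Lk)\rceil$. If $C_0$ is large enough, then $\max\{N_0,M^2\}\le N\le n$ and
\[ sN\le(1+1/L)n+N\le(1+\delta/4)n. \]

Let $H$ be a $P_k$-free graph on $[n]$. Run depth first search on $H$, list the vertices in order of discovery, and cut the list into intervals $U_1,\dots,U_s$ of size at most $Lk$. Let $Q_i$ be the stack just before the first vertex of $U_i$ is discovered. It is a path, so $|Q_i|<k$. Consider an edge $uv$, where $v\in U_i$ and $u$ is discovered before $v$. The vertex $u$ cannot be finished while $v$ is unvisited, so $u\in U_i\cup Q_i$. Therefore, if we extend each $U_i\cup Q_i$ to a set $W_i$ of size exactly $N$, then
\[ H=H[W_1]\cup\dots\cup H[W_s]. \]

By Lemma~\ref{lem:small}, each $W_i$ has a partition $\cP_i$ into at most $M$ parts for which $C_i=C_{H[W_i]}(\cP_i)$ has at most $kN/2+\eta N^2=(1+\delta/4)kN/2$ edges. The graph $C=C_1\cup\dots\cup C_s$ contains $H$, and
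\[ e(C)\le(1+\delta/4)^2kn/2\le(1+\delta)kn/2. \]

Let $\cC$ be the family of all graphs $C$ obtained in this way, so that (i) and (ii) hold. Each $C_i$ is determined by $W_i$, by $\cP_i$, and by a graph with loops on the parts of $\cP_i$. Hence
\[ |\cC|\le\bigg(\binom nNM^N2^{M^2}\bigg)^s\le\Big(\frac{2\ee Mn}{k}\Big)^{(1+\delta/4)n}. \]
Since $n/k\ge C_0$, this gives (iii) when $C_0$ is large enough.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The lower bound}

Call a graph \emph{$a$-thin} if each of its components has a vertex cover of size at most $a$. Since $P_k$ is connected and has a matching of size $\lfloor k/2\rfloor$, every $(\lfloor k/2\rfloor-1)$-thin graph is $P_k$-free. The next theorem therefore gives a lower bound on $\Rh_r(P_k)$. In the same way it gives a lower bound on $\Rh_r(H)$ for every connected graph $H$ with vertex cover number greater than $a$.

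\begin{theorem}\label{thm:lower}
For every $\eps\in(0,1)$ there is $r_0$ such that the following holds for all integers $r\ge r_0$ and $a\ge1$. Every graph $G$ with
\[ e(G)\le(2-\eps)\,r^2a^2\,\Phi\Big(\frac{\log r}{a}\Big) \]
has an $r$-edge-colouring in which every colour class is $a$-thin.
\end{theorem}

\begin{proof}
Let $\delta=\eps/40$ and use the notation~\eqref{eq:param}. Then $m=e(G)$ satisfies
\begin{equation}\label{eq:m}
m\le2(1-10\delta)^2Kr^2.
\end{equation}
Throughout, $r$ is large in terms of $\delta$ only.

We first deal with vertices of low degree using star forests, as in~\cite{BD}. While there is a vertex of degree at most $\delta r$, give its remaining edges distinct labels from $\{1,\dots,\lfloor\delta r\rfloor\}$ and delete it. Each label class is a forest, because the first vertex to be deleted from a cycle gives different labels to its two edges on that cycle. A forest splits into two star forests according to the parity of depth, and star forests are $a$-thin. So the deleted edges need at most $2\delta r$ colours.

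Let $G'$ be the remaining graph, which we may assume is non-empty. From now on, degrees and neighbourhoods are taken in $G'$. The number $n$ of its vertices satisfies
\begin{equation}\label{eq:n}
n\le\frac{2m}{\delta r}\le\frac{4Kr}{\delta}\le\frac{4\ee}{\delta}\,ar\log r.
\end{equation}
List the vertices in non-increasing order of degree, and cut the list into \emph{blocks} $V_0,V_1,\dots,V_q$ of size $b$, padding the last block with fewer than $b$ isolated vertices. By~\eqref{eq:n},
\[ q\le\frac nb\le\frac{4\ee r}{\delta\log r}\le\delta^2r. \]
Let $\Delta_i>0$ be the largest degree in $V_i$. For $i\ge1$, every vertex of $V_{i-1}$ has degree at least $\Delta_i$, so
\begin{equation}\label{eq:degsum}
b\sum_{i=1}^q\Delta_i\le2m.
\end{equation}

Split $V_0$ into $h$ sets of size $a$, and colour each edge meeting $V_0$ by the index of a set that it meets. This gives $h$ colour classes, each $a$-thin. Colour the edges inside each other block in the same way, using one further set of $h$ colours for all of these blocks. It remains to colour the edges between distinct blocks among $V_1,\dots,V_q$.

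Identify each block with $[b]$. For distinct $i,j\in[q]$ and $v\in V_i$, let $d_j(v)=|N(v)\cap V_j|$. Use Lemma~\ref{lem:split} to fix a partition of $N(v)\cap V_j$ into $t_j(v)$ light sets, where
\[ t_j(v)\le\min\Big\{2h,\ 1+(1+4\delta)\sqrt{d_j(v)b/K}\Big\}. \]
Take $r'=\lceil(1-3\delta)r\rceil$ new colours, indexed by $[r']$, and make the following random choices, all independently.
\begin{itemize}
\item For each pair $\{i,j\}\subset[q]$, put $i\to j$ with probability $\Delta_j/(\Delta_i+\Delta_j)$, and put $j\to i$ otherwise.
\item For each $c\in[r']$ and $j\in[q]$, sample $A_{c,j}\subset V_j$ with the distribution of the set $A$ from Section~\ref{sec:split}.
\end{itemize}
The \emph{pieces} of a vertex $v\in V_i$ are the light sets in the partitions of $N(v)\cap V_j$, over all $j$ with $i\to j$. Their number is $T(v)=\sum_{j:\,i\to j}t_j(v)$.

\begin{claim}\label{claim:load}
For all $i\in[q]$ and $v\in V_i$, we have $\PP\big(T(v)>(1-5\delta)r\big)\le r^{-3}$.
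\end{claim}

\begin{proof}
By the AM--GM inequality, $\PP(i\to j)\le\frac12\sqrt{\Delta_j/\Delta_i}$. Also $\sum_{j\ne i}d_j(v)\le\Delta_i$. So the Cauchy--Schwarz inequality and~\eqref{eq:degsum} give
\begin{align*}
\EE\,T(v)&\le q+\frac{1+4\delta}{2}\sum_{j\ne i}\sqrt{\frac{d_j(v)}{\Delta_i}}\sqrt{\frac{b\Delta_j}{K}}
\le q+\frac{1+4\delta}{2}\sqrt{\frac{2m}{K}}\\
&\le\delta^2r+(1+4\delta)(1-10\delta)r\le(1-6\delta)r,
\end{align*}
where the second line uses~\eqref{eq:m}. Now $T(v)$ is a sum of at most $r$ independent variables with values in $[0,2h]$. By Hoeffding's inequality, the probability in question is at most $\exp(-\delta^2r/(2h^2))\le r^{-3}$.
\end{proof}

Say that $v\in V_i$ is \emph{good} if its pieces can be given distinct colours from $[r']$ in such a way that, whenever a piece $S\subset V_j$ receives colour $c$, we have
\begin{equation}\label{eq:good}
S\subset A_{c,j}\qquad\text{and}\qquad v\notin A_{c,i}.
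\end{equation}

\begin{claim}\label{claim:good}
Each vertex of $V_1\cup\dots\cup V_q$ is good with probability at least $1-r^{-2}$.
\end{claim}

\begin{proof}
Let $v\in V_i$, and call a colour $c$ \emph{forbidden} if $v\in A_{c,i}$. By~\eqref{eq:marginal}, the expected number of forbidden colours is at most $r/h\le\delta r/2$. By Hoeffding's inequality, more than $\delta r$ colours are forbidden with probability at most $\exp(-\delta^2r/2)\le r^{-3}$. Condition on an outcome of the orientation and of the sets $(A_{c,i})_c$ in which $T(v)\le(1-5\delta)r$ and at most $\delta r$ colours are forbidden.

We treat the blocks $V_j$ with $i\to j$ in turn, revealing the sets $(A_{c,j})_c$ only when we reach $V_j$. At that moment, at least
\[ r'-\delta r-(1-5\delta)r\ge\delta r \]
colours are neither forbidden nor already given to a piece of $v$. Before revealing the sets, allot $\lfloor\delta r/(2h)\rfloor$ of these colours to each of the at most $2h$ pieces of $v$ in $V_j$, with no colour allotted to two of them. Then give each such piece $S$ the first of its allotted colours $c$ with $S\subset A_{c,j}$. The other allotted colours remain available for later blocks.

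Since $S$ is light, the conditional probability that none of its allotted colours works is at most
\[ \exp\big(-r^{-1+\delta}\lfloor\delta r/(2h)\rfloor\big)\le r^{-4}. \]
There are at most $r$ pieces, so the procedure fails with probability at most $r^{-3}$. Together with Claim~\ref{claim:load}, this shows that $v$ is good with probability at least $1-3r^{-3}$.
\end{proof}

By~\eqref{eq:n}, the blocks $V_1,\dots,V_q$ contain $qb\le n\le ar^2$ vertices. So by Claim~\ref{claim:good} we can fix an outcome in which at most $a$ of them are not good. Give one new colour to all uncoloured edges that meet these vertices; this class is $a$-thin. For each good vertex, fix an assignment satisfying~\eqref{eq:good}. Every edge that is still uncoloured has the form $vv'$, where $v\in V_i$ is good, $v'\in V_j$ and $i\to j$. Give it the colour of the piece of $v$ that contains $v'$.

We check that the class of each colour $c\in[r']$ is $a$-thin. Let $W=\bigcup_jA_{c,j}$. By~\eqref{eq:good}, an edge $vv'$ as above of colour $c$ has $v\notin W$ and $v'\in W$. Moreover $v$ has only one piece of colour $c$, so all of its neighbours in this colour lie in a single set $A_{c,j}$. The sets $A_{c,1},\dots,A_{c,q}$ are disjoint. Hence each component of colour $c$ with an edge meets exactly one of them, and that set covers its edges.

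In total we have used at most $2\delta r+2h+1+r'\le r$ colours.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$ there is $r_0$ such that for all $r\ge r_0$ and $k\ge4$, writing $a=k/2-1$, we have
\[ \Rh_r(P_k)\le(2+\eps)\,r^2a^2\,\Phi\Big(\frac{\log r}{a}\Big). \]
\end{theorem}

\begin{proof}
Let $z=(\log r)/a$, and suppose first that $\Phi(z)=1$. Take $n=2ar+2$. Then $\binom n2>r\cdot an$, so $K_n\to_rP_k$ by the Erd\H{o}s--Gallai theorem. This host has $(ar+1)(2ar+1)\le(2+\eps)r^2a^2$ edges when $r$ is large.

Now suppose that $\Phi(z)<1$. Let $\delta\in(0,1/3)$ be small in terms of $\eps$, and let $r$ be large in terms of $\delta$. By Fact~\ref{fact:Phi}(iii) we have $a>(\log r)/z_*$, so $k$ is also large in terms of $\delta$. Choose $0<x\le1\le y$ with
\[ I(x,y)\ge z\qquad\text{and}\qquad xy\le(1+\delta)\Phi(z). \]
By Fact~\ref{fact:Phi}(iv), we have $y\le25$. Define
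\[ n=\lceil2(1+3\delta)ary\rceil+2,\qquad B=(1+3\delta)arn,\qquad m=\lceil xB\rceil+1. \]
Then $r/2\le n/k\le50r$ and $\binom n2\ge yB+n/2\ge m$. Let $\cC$ be given by Lemma~\ref{lem:containers}. A union of $r$ members of $\cC$ has at most $(1+\delta)rkn/2\le B$ edges, and the number of such unions is at most
\begin{equation}\label{eq:count}
|\cC|^r\le\exp\big((1+\delta)rn\log(50r)\big)<\exp\big((1+3\delta)rn\log r\big)=\exp(Bz).
\end{equation}

Let $G$ be a uniformly random graph on $[n]$ with $m$ edges, and let $F$ be one of these unions. If $e(F)<m$, then $G\not\subset F$. Otherwise $m\le B$, and Fact~\ref{fact:product} gives
\[ \PP(G\subset F)=\prod_{i=0}^{m-1}\frac{e(F)-i}{\binom n2-i}\le\prod_{i=0}^{m-1}\frac{B-i}{yB-i}\le\exp\big(-BI(x,y)\big)\le\exp(-Bz), \]
where we used $(m-1)/B\ge x$. By~\eqref{eq:count}, some outcome $G$ lies in no union of $r$ members of $\cC$. This graph is not a union of $r$ graphs that are $P_k$-free, so $G\to_rP_k$.

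Finally, Fact~\ref{fact:Phi}(ii) gives $a^2\Phi(z)\ge1/2$, and so for large $r$,
\[ m\le2(1+3\delta)^2r^2a^2xy+6arx+2\le(2+O(\delta))\,r^2a^2\Phi(z), \]
with an absolute implied constant. Taking $\delta$ small enough completes the proof.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorems~\ref{thm:long} and~\ref{thm:main} and Corollary~\ref{cor:order}]
Let $a=k/2-1$ and $z=(\log r)/a$. Apply Theorem~\ref{thm:lower} with $\lfloor a\rfloor$ in place of $a$, and apply Theorem~\ref{thm:upper}. Since $\Phi$ is non-decreasing, we obtain
\begin{equation}\label{eq:both}
(2-o(1))\,r^2\lfloor a\rfloor^2\,\Phi(z)\le\Rh_r(P_k)\le(2+o(1))\,r^2a^2\,\Phi(z)
\end{equation}
as $r\to\infty$, uniformly in $k\ge4$. If $k$ is even or tends to infinity, then $\lfloor a\rfloor/a\to1$, which proves Theorem~\ref{thm:main}.

If $k/\log r\to\infty$, then $z\to0$, and $\Phi(z)=(\ee+o(1))z$ by Fact~\ref{fact:Phi}(ii). Both sides of~\eqref{eq:both} are then $(\ee+o(1))(r^2\log r)k$, which proves Theorem~\ref{thm:long}.

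Fact~\ref{fact:Phi}(ii) also gives $\Phi(z)=\Theta(\min\{1,z\})$, and we have $\lfloor a\rfloor\ge2a/3$. So~\eqref{eq:both} proves Corollary~\ref{cor:order} for all $r\ge r_0$, where $r_0$ is an absolute constant. For $2\le r<r_0$ it is enough to note that $k-1\le\Rh_r(P_k)\le\Rh_{r_0}(P_k)=O(k)$.
\end{proof}

\appendix

\section{Deferred analysis of $I$ and $\Phi$}\label{app}

For $y\ge1$, the integrand $f_y(u)=\log\frac{y-u}{1-u}$ is non-negative and non-decreasing on $[0,1)$. Integrating, with the convention $0\log0=0$, gives
\[ I(x,y)=y\log y-(y-x)\log(y-x)+(1-x)\log(1-x), \]
so $I$ is continuous. Since $f_y(u)\le\log y-\log(1-u)$, we also have
\begin{equation}\label{eq:Icrude}
I(x,y)\le x\log y+x+(1-x)\log(1-x)\le x(1+\log y).
\end{equation}

\begin{proof}[Proof of Fact~\ref{fact:Phi}]
It is immediate from the definition that $\Phi$ is non-decreasing, and~\eqref{eq:Icrude} gives $z_*\le1$.

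(i) We may assume that $\lambda\Phi(z)<1$. Take $(x,y)$ with $I(x,y)\ge z$ and with $xy$ close enough to $\Phi(z)$ that $\lambda xy<1$. Then $\lambda x<1$, and $I(\lambda x,y)\ge\lambda I(x,y)\ge\lambda z$ because $f_y$ is non-decreasing. So $\Phi(\lambda z)\le\lambda xy$, and we let $xy$ tend to $\Phi(z)$.

(ii) If $z\le1$, then $I(z,\ee)\ge zf_{\ee}(0)=z$, so $\Phi(z)\le\ee z$. If $z>1$, this bound is trivial. For the lower bound, suppose that $I(x,y)\ge z$ and $xy<1$. Using $\log t\le t/\ee$, we get
\[ z\le x\log\frac{y}{1-x}\le\frac{xy}{\ee(1-x)}\le\frac{xy}{\ee(1-xy)}, \]
which rearranges to $xy\ge\ee z/(1+\ee z)$.

(iii) If $\Phi(z)<1$, then $I(x,y)\ge z$ for some $x>0$ and $y<1/x$. As $I(x,y)$ is strictly increasing in $y$, we get $z<I(x,1/x)\le z_*$. Conversely, if $z<z_*$, then $I(x,1/x)>z$ for some $x$, and $x<1$ because $I(1,1)=0$. By continuity, $I(x,y)\ge z$ for some $1\le y<1/x$, and so $\Phi(z)<1$.

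(iv) Here $x>0$. By (ii) and~\eqref{eq:Icrude}, we have $xy\le2\ee z\le2\ee x(1+\log y)$. The function $y/(1+\log y)$ is increasing for $y\ge1$ and exceeds $2\ee$ at $y=25$, so $y\le25$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:product}]
The product equals $\exp\big(-\sum_{i=0}^{s-1}f_y(i/B)\big)$. Since $f_y$ is non-negative and non-decreasing,
\[ B\int_0^{(s-1)/B}f_y(u)\,du\le\sum_{i=0}^{s-1}f_y(i/B)\le B\int_0^{s/B}f_y(u)\,du.\qedhere \]
\end{proof}

\end{document}
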